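\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dia}{\lozenge}
\newcommand{\pdia}{\blacklozenge}
\newcommand{\bx}{\square}
\newcommand{\pbx}{\blacksquare}
\newcommand{\ba}{\bar a}
\newcommand{\Kt}{\mathsf{Kt}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cell}{\mathsf{cell}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\EXP}{\mathrm{EXPTIME}}
\newcommand{\dd}[1]{\langle #1\rangle}

\title{The Limits of Decidability for Tense Logics with Horn Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
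Horn rules in labeled sequent calculi can be exchanged for path constraints, giving cut-free nested calculi. We ask when such calculi can support a decision procedure in the basic case of one edge type that may be traversed in both directions, i.e.\ for tense logics. Without the backward modality, every universal Horn class of frames has a decidable logic by a theorem of Michaliszyn and Otop. We show that this fails for tense logic: one explicit path axiom, and thus one Horn rule, makes $\Kt$ undecidable. We then prove that decidability is restored for \emph{all} Horn theories, even infinite ones with equality, once every world has a successor and a predecessor. Each resulting logic is decidable in exponential time. We list the equality-free ones completely; all are finitely axiomatized by seriality and path axioms, and five have non-regular path languages. Finally, we show that this result has no counterpart under weaker assumptions. Seriality in one direction still admits undecidable Horn logics, and over arbitrary frames no algorithm can recognize which finite Horn theories have a decidable tense logic.
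\end{abstract}

\section{Introduction}\label{sec:intro}

Much of the appeal of sequent-style calculi lies in proof-search. When rules only take formulae apart, one may try to build a proof from the bottom up and read a counter-model off a failed attempt. For modal logics, such calculi are commonly obtained by arranging sequents in a graph. Labeled calculi allow arbitrary graphs and express frame conditions by rules that add edges~\cite{Neg05}, whereas nested calculi allow only trees and express frame conditions by propagating formulae along paths~\cite{GPT11,TIG12}. Lyon and Ostropolski-Nalewaja~\cite{LO26} showed, independently of any particular logic, that these are two presentations of the same thing: a \emph{Horn rule}, which adds an edge between the ends of a path of a given shape, can always be absorbed into the path constraints of the other rules. One motive for doing so is that the resulting calculi are better suited to automated reasoning.

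Yet, removing the Horn rules does not tell us whether proof-search can be made to terminate. Two answers are known. With several accessibility relations, Horn rules can define undecidable logics~\cite{BGM98,MOK15}. With one relation and only the forward modality, \emph{every} universal Horn class of frames has a decidable logic~\cite{MO12}. Between these lies tense logic, which has one relation and modalities for both directions. It is the smallest setting that uses the two-way paths of~\cite{LO26}, and it is the setting in which Gor\'e, Postniece, and Tiu~\cite{GPT11} gave nested calculi for all \emph{path axioms}, leaving proof-search in these calculi to future work.

This raises three questions. Is every tense logic with path axioms decidable? Is there a natural hypothesis under which all Horn conditions are harmless? Can the decidable cases be recognized? We answer each of them. Call a frame \emph{endless} if every world has both a successor and a predecessor. Our results, summarized in Figure~\ref{fig:summary}, are as follows:

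\begin{figure}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|}
\hline
Conditions & All frames & Serial in one direction & Endless frames\\
\hline
Path & undecidable (Thm.~\ref{thm:path}) & open & $\EXP$ (Thm.~\ref{thm:endless})\\
\hline
Horn & undecidable (Thms.~\ref{thm:path}, \ref{thm:meta}) & undecidable (Thm.~\ref{thm:serial}) & $\EXP$ (Thm.~\ref{thm:endless})\\
\hline
\end{tabular}
\caption{Tense logics of one accessibility relation. `Undecidable' means that some finite set of conditions gives an undecidable logic. `$\EXP$' is an upper bound for each fixed set of conditions.}
\label{fig:summary}
\end{figure}

\smallskip
$\bullet$ We prove that the minimal tense logic $\Kt$ becomes undecidable when extended with the single path axiom
\begin{equation}\label{eq:axiom}
\dia^3\pdia\dia^3\pdia^4\dia\pdia^2\dia^3\pdia\dia^4\pdia^3\dia\pdia^3\dia\pdia\, p\ \to\ \dia p .
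\end{equation}
Hence, one edge type and one Horn rule already rule out complete and terminating proof-search, in labeled and nested calculi alike.

$\bullet$ We prove that over endless frames every universal Horn theory has a tense logic whose validity and global consequence problems are in $\EXP$. The theory may be infinite, may use equality, and may have clause bodies of any shape.

$\bullet$ We list all tense logics of endless frames defined by equality-free Horn theories. Each is axiomatized by seriality and finitely many path axioms, so on endless frames the path-shaped Horn rules of~\cite{LO26} capture all equality-free Horn reasoning. Five logics on the list have non-regular path languages and need a decision procedure of their own.

$\bullet$ We show that seriality is needed in both directions: some finite Horn theory has an undecidable tense logic over the frames in which every world has a successor.

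$\bullet$ We prove that it is undecidable whether a given finite Horn theory has a decidable tense logic over all of its frames. Thus, no effective classification exists without seriality.

\medskip
\noindent\textbf{Related Work.} Logics with path axioms over several relations are known as context-free grammar logics~\cite{FP88}. They are undecidable in general~\cite{BGM98}, and decidable when the grammar generates regular languages, also in the presence of converse modalities~\cite{DN05,TIG12}. The former result uses several relations, and the latter does not cover the five non-regular logics mentioned above. Calculi for tense logics with path axioms are studied in~\cite{GPT11,CLRT21}, and tree sequent calculi that also cover seriality are given in~\cite{Lyo26}.

\textit{Elementary Modal Logics.} The closest earlier work concerns the basic modal language. Hemaspaandra and Schnoor~\cite{HS08} conjectured that it is decidable over every Horn class. Michaliszyn and Otop~\cite{MO12} proved this, and finite satisfiability is decidable as well~\cite{MOK15}. Like these authors, we study a Horn theory through its effect on trees, though our trees have edges in both directions. Recently, Michaliszyn~\cite{Mic26} proved that decidability of the basic modal logic of a universal sentence is undecidable. His sentences are necessarily non-Horn. Our Theorem~\ref{thm:meta} obtains the same conclusion for Horn sentences in the tense language, and it follows his overall plan: information attached to pairs of worlds either bounds the length of certain walks or leaves room for a grid.

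\textit{Techniques.} Encoding several relations by oriented paths with zigzags is a standard device in constraint satisfaction~\cite{FV98,BDJN15}. The use of one world that sees a whole grid goes back to the spy points of~\cite{BS95}, and our non-regular decision procedure is a type elimination in the style of Pratt~\cite{Pra79}.

\medskip
\noindent\textbf{Organization of Paper.} Section~\ref{sec:overview} gives the intuition behind our constructions, and Section~\ref{sec:prelim} fixes definitions. In Section~\ref{sec:path}, we prove that axiom~\eqref{eq:axiom} yields an undecidable logic. In Section~\ref{sec:endless}, we classify and decide the Horn logics of endless frames. Section~\ref{sec:limits} treats one-sided seriality and the recognition problem. Section~\ref{sec:conclusion} concludes with open questions.

\section{Overview of our Approach}\label{sec:overview}

We write $a$ for a forward step along an edge and $\ba$ for a backward step. The peculiarity of a single edge type is that walks can \emph{fold}: the steps $a\ba$ may cross the same edge twice. A rule written for one long walk therefore also fires along many shorter ones. All of our results depend on whether such folding can be prevented.

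\medskip
\noindent\textbf{Preventing Folds.} The paths $a^2\ba a^4$ and $a^3\ba a^3$ both climb five levels, but they step back at different heights, so a walk of either shape cannot traverse the other path. Joining them at the top gives an \emph{arch}. An arch behaves like a second edge type as long as no straight path climbs five levels from its feet. We take arches as the vertical steps of a grid and ordinary edges as the horizontal steps. One rule, `go back over an arch, along an edge, and forward over an arch', then closes the squares of the grid. A formula must also be able to constrain the whole grid from a single world. We obtain this from the same rule, applied one level lower at a world where a fold is allowed on purpose.

\medskip
\noindent\textbf{Forcing Folds.} In an endless frame there are straight paths everywhere, and every fold is available. The set of walk shapes that force an edge is then closed under canceling $a\ba$ and $\ba a$, which leaves so few possibilities that we can list them. Not all are regular. For example, the condition that $aa\ba$ forces an edge implies the same for $a^{n+1}\ba^{n}$. However, it simply says that worlds with a common successor have the same predecessors, so its frames can be arranged into trees of classes of worlds. We decide the logic by working with these classes.

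\section{Tense Logics and Horn Rules}\label{sec:prelim}

\subsection{Frames and Path Conditions}

Formulae are generated by $\varphi ::= p \mid \top \mid \neg\varphi \mid \varphi\land\varphi \mid \dia\varphi \mid \pdia\varphi$, and $\bx$, $\pbx$ are the duals of $\dia$, $\pdia$. A \emph{frame} is a non-empty set of worlds with a binary relation $R$, whose pairs we call \emph{edges}. In a model, $\dia\varphi$ holds at $x$ iff $\varphi$ holds at some successor of $x$, and $\pdia\varphi$ holds at $x$ iff $\varphi$ holds at some predecessor of $x$. The \emph{logic} of a class of frames is the set of formulae valid on it. The formula $\varphi$ is \emph{satisfiable under} $\psi$ if it holds somewhere in a model where $\psi$ holds everywhere; deciding this amounts to deciding global consequence. A frame is \emph{serial} if every world has a successor, and \emph{endless} if every world also has a predecessor.

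A \emph{string} is a finite sequence over $\{a,\ba\}$. Its \emph{converse} $\bar s$ is obtained by reversing $s$ and exchanging $a$ with $\ba$. The \emph{value} $\nu(s)$ is the number of occurrences of $a$ minus the number of occurrences of $\ba$, and the \emph{heights} of $s$ are the values of its prefixes. An \emph{$s$-walk} follows an edge forward for each $a$ in $s$ and backward for each $\ba$; it may revisit worlds. We write $R_s(x,y)$ if an $s$-walk leads from $x$ to $y$, and $\dd{s}$ for the corresponding sequence of $\dia$ and $\pdia$.

\begin{definition}[Horn Theory]
A \emph{Horn clause} is a universally closed implication whose \emph{body} is a finite conjunction of atoms $R(x,y)$ and whose \emph{head} is an atom $R(x,y)$, an equality, or $\bot$. A \emph{Horn theory} $T$ is a set of Horn clauses, and a \emph{$T$-frame} is a frame satisfying them. The \emph{path condition} for a string $s$ is the Horn clause $R_s\subseteq R$, and the \emph{path axiom} for $s$ is $\dd{s}p\to\dia p$.
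\end{definition}

A path axiom is valid on a frame iff the frame satisfies the path condition. By Sahlqvist's theorem~\cite{BRV01}, any extension of $\Kt$ with path axioms, and possibly $\dia\top$ and $\pdia\top$, is the logic of the corresponding frames. In the notation of~\cite{LO26}, the path condition for $s$ is the Horn rule
\[
\frac{\Gamma,\ x\,\mathcal{E}_s\,y,\ x\,\mathcal{E}_a\,y\ \vdash\ \Delta}{\Gamma,\ x\,\mathcal{E}_s\,y\ \vdash\ \Delta}
\]
and absorbing it yields constraints given by the grammar $\{a\longrightarrow s,\ \ba\longrightarrow\bar s\}$.

\subsection{Unravelings and Tilings}

A \emph{polytree} is a frame obtained by orienting the edges of an undirected tree. The \emph{unraveling} of a frame $F$ at a world $x$ is the polytree $P$ of all walks starting in $x$, where each walk is joined to its one-step extensions by an edge oriented like that step. The map $\pi\colon P\to F$ sends a walk to its last world. If $F$ is endless, so is $P$.

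For a Horn theory $T$, let $T(P)$ be obtained from $P$ by adding edges and identifying worlds as demanded by the clauses whose head is not $\bot$, until all these clauses hold. Every homomorphism from $P$ to a $T$-frame factors through $T(P)$, and if such a homomorphism exists, then $T(P)$ is a $T$-frame.

\begin{lemma}\label{lem:unravel}
Suppose that $\pi\colon P\to F$ factors through a homomorphism $\pi'\colon T(P)\to F$. If a valuation on $F$ is pulled back along $\pi'$, then every world $u$ of $T(P)$ satisfies the same formulae as $\pi'(u)$.
\end{lemma}

\begin{proof}
Every successor or predecessor of $\pi(u)$ is the image of a successor or predecessor of $u$, respectively. As $P$ maps onto $T(P)$, the same holds for $\pi'$. Thus, $\pi'$ is a bounded morphism for both $R$ and its converse.
\end{proof}

A \emph{domino system} $\D=(D,D_H,D_V)$ consists of a finite set of tiles and the sets of pairs allowed to be adjacent horizontally and vertically. It tiles $\Z^2$ iff it tiles arbitrarily large squares, and this problem is $\Pi^0_1$-complete~\cite{Ber66}. Moreover, no decidable set contains all systems that tile a finite torus and none that fail to tile $\Z^2$~\cite{GK72}. Given $\D$, we take an atom $p_d$ for each tile $d$. For formulae $\gamma,\gamma_1,\gamma_2$ and strings $s_1,s_2$, we let $\cell(\gamma;s_1,\gamma_1;s_2,\gamma_2)$ be the implication from $\gamma$ to
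\[
\bigvee_{d\in D}p_d\ \land\ \dd{s_1}\gamma_1\ \land\ \dd{s_2}\gamma_2\ \land
\bigwedge_{(d,e)\notin D_H}\!\!\neg\big(p_d\land\dd{s_1}(\gamma_1\land p_e)\big)\ \land
\bigwedge_{(d,e)\notin D_V}\!\!\neg\big(p_d\land\dd{s_2}(\gamma_2\land p_e)\big).
\]
We call the worlds witnessing $\dd{s_1}\gamma_1$ and $\dd{s_2}\gamma_2$ \emph{right neighbors} and \emph{upper neighbors}. The formula says that a world satisfying $\gamma$ carries a tile, has neighbors of both kinds, and is compatible with all of them.

\section{An Undecidable Path Axiom}\label{sec:path}

We define the following strings:
\[
z_2:=a^2\ba a^4,\qquad z_3:=a^3\ba a^3,\qquad v:=z_2\bar z_3,\qquad w:=\bar v\,a\,v\,a\ba .
\]
The heights of $z_2$ are $0,1,2,1,2,3,4,5$ and those of $z_3$ are $0,1,2,3,2,3,4,5$. The string $w$ has value $1$, least height $0$, and greatest height $6$. Its path axiom is~\eqref{eq:axiom}. A \emph{$w$-frame} is a frame satisfying $R_w\subseteq R$.

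Given a domino system $\D$, we take atoms $c_k$ for $k\in\Z_4$, let $s_k:=a$ for even $k$ and $s_k:=\ba$ for odd $k$, and define
\[
\chi:=\bigwedge_{k\in\Z_4}\cell(c_k;\,s_k,c_{k+1};\,v,c_k),\qquad
\varphi_\D:=\dia^5\top\land\dia c_0\land\bx(\chi\land\bx\chi).
\]

\subsection{From Models to Tilings}

\begin{lemma}\label{lem:extract}
If $\varphi_\D$ is satisfiable on a $w$-frame, then $\D$ tiles $\Z^2$.
\end{lemma}

\begin{proof}
Let $\varphi_\D$ hold at $r$. A directed walk of length $5$ starts in $r$. Since $\bar v$ has value $0$ and heights between $0$ and $5$, it folds onto this walk, so $R_{\bar v}(r,r)$. The path condition therefore gives:
\begin{equation}\label{eq:root}
\text{if $R(r,x)$, $R_v(x,x')$, and $R_{a\ba}(x',x'')$, then $R(r,x'')$.}
\end{equation}
As $v$ ends in $\ba$, the last world $y'$ of any $v$-walk has a successor, so $R_{a\ba}(y',y')$. In particular, we may take $x''=x'$ in~\eqref{eq:root}. For the same reason, the path condition gives:
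\begin{equation}\label{eq:square}
\text{if $R(x,y)$, $R_v(x,x')$, and $R_v(y,y')$, then $R(x',y')$.}
\end{equation}

By induction on $j$, we choose worlds $g(i,j)$ for $0\le i\le 2j+1$ such that $g(i,j)$ satisfies $c_{i\bmod 4}$ and, for even $i$, we have $R(r,g(i,j))$ and $R(g(i,j),g(i\pm1,j))$ whenever $i\pm1$ is in range. Each such world is one or two steps above $r$, and so satisfies $\chi$.

Let $g(0,0)$ witness $\dia c_0$ at $r$ and let $g(1,0)$ be a right neighbor of it. Given row $j$, let $g(i,j+1)$ be an upper neighbor of $g(i,j)$ for each $i\le 2j+1$. The required edges exist by~\eqref{eq:root} and~\eqref{eq:square}. Next, let $g(2j+2,j+1)$ be a right neighbor of $g(2j+1,j+1)$; as $2j+1$ is odd, it is a predecessor of that world. Then an $a\ba$-walk leads from $g(2j,j+1)$ to $g(2j+2,j+1)$, so~\eqref{eq:root} makes the latter a successor of $r$. Last, let $g(2j+3,j+1)$ be a right neighbor of $g(2j+2,j+1)$.

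Choose a tile at each $g(i,j)$. By $\chi$, this tiles the region $0\le i\le 2j+1$, which contains arbitrarily large squares.
\end{proof}

\subsection{From Tilings to Models}

Let $Z$ be either $\Z$ or $\Z_n$ with $n$ a positive multiple of $4$. The frame $F_Z$ consists of:
\begin{itemize}
\item the points $(i,j)\in Z\times Z$, with edges from $(i,j)$ to $(i\pm1,j)$ for even $i$;
\item for each point $(i,j)$, a path of shape $v$ from $(i,j)$ to $(i,j+1)$ through fresh worlds;
\item a world $r$ with an edge to each $(i,j)$ with $i$ even.
\end{itemize}
We call the paths in the second item \emph{arches} and their ends \emph{feet}. Read from its feet, an arch consists of a half of shape $z_2$ and a half of shape $z_3$, which meet in its \emph{summit}. We give $r$ the \emph{level} $-1$ and $(i,j)$ the level $i\bmod 2$, and extend this so that every edge raises the level by one. All levels lie between $-1$ and $6$. The only world of level $-1$ is $r$, and the worlds of level $0$ are the points with $i$ even.

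\begin{lemma}\label{lem:arch}
Every $v$-walk in $F_Z$ that starts at level $0$ or $1$ leads from a point $(i,j)$ to $(i,j+1)$.
\end{lemma}

\begin{proof}
Let the walk start at level $\ell$, and let $x$ be the world of level $\ell+5$ reached after reading $z_2$. We then have a $z_2$-walk from the first world to $x$ and a $z_3$-walk from the last world to $x$. Apart from their ends, both stay strictly between the levels $\ell$ and $\ell+5$. Each has one downward step, which starts at level $\ell+2$ in the former and at level $\ell+3$ in the latter.

The world $x$ lies inside an arch whose feet have some level $\ell'\ge\ell$, and $x$ is at least four levels above these feet. Both walks must enter this arch through a foot. As they never rise above $x$, each traverses one half of the arch from its foot up to $x$, including the downward step of that half. This step starts at level $\ell'+2$ in the $z_2$-half and at level $\ell'+3$ in the $z_3$-half. For the $z_2$-walk, this forces $\ell'=\ell$ and the use of the $z_2$-half. Hence, $x$ is the summit, and the $z_3$-walk must use the $z_3$-half. Both walks visit level $\ell$ only at their start, so they start in the respective feet.
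\end{proof}

\begin{lemma}\label{lem:build}
$F_Z$ is a $w$-frame. If $\D$ tiles $Z\times Z$, then $\varphi_\D$ is satisfiable on $F_Z$.
\end{lemma}

\begin{proof}
As $w$ reaches height $6$, a $w$-walk starts at level $-1$ or $0$. In the first case, it leads from $r$ to a world of level $0$, and all such worlds are successors of $r$.

In the second case, Lemma~\ref{lem:arch} shows that the part $\bar v$ leads from a point $(i,j+1)$ to $(i,j)$, with $i$ even. The next step reaches level $1$ and is followed by a $v$-walk. By Lemma~\ref{lem:arch} again, this step reaches a point, necessarily $(i\pm1,j)$, and the $v$-walk ends in $(i\pm1,j+1)$. The successors of this point are the adjacent worlds on its two arches, and they have no other predecessor. So the final steps $a\ba$ return to $(i\pm1,j+1)$, which is indeed a successor of $(i,j+1)$.

Given a tiling, let $(i,j)$ satisfy exactly $c_{i\bmod4}$ and the atom of its tile, and let all atoms be false elsewhere. The only right neighbor of $(i,j)$ is $(i+1,j)$, and by Lemma~\ref{lem:arch} its only upper neighbor is $(i,j+1)$. Thus, $\chi$ holds everywhere. A directed walk of length $5$ runs from $r$ through $(0,0)$ and $(1,0)$ into the $z_3$-half of an arch. Therefore, $\varphi_\D$ holds at $r$.
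\end{proof}

\begin{theorem}\label{thm:path}
The extension of $\Kt$ with the path axiom~\eqref{eq:axiom} is undecidable, and in fact $\Sigma^0_1$-complete. Satisfiability over its finite frames is also undecidable.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:extract} and~\ref{lem:build}, $\neg\varphi_\D$ is a theorem iff $\D$ does not tile $\Z^2$. The logic is finitely axiomatized, and hence $\Sigma^0_1$-complete. If $\D$ tiles a finite torus, then it tiles $\Z_n\times\Z_n$ for some multiple $n$ of $4$, so $\varphi_\D$ has a finite model. A decision procedure for finite satisfiability would therefore separate these systems from those that do not tile $\Z^2$.
\end{proof}

The logic has a cut-free labeled calculus with one Horn rule and a cut-free nested calculus with propagation rules~\cite{GPT11,CLRT21}. Their proofs can be checked effectively, so we obtain:

\begin{corollary}
In these calculi, no proof-search procedure is both complete and terminating, and no computable function bounds the size of a smallest proof in terms of the formula proved.
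\end{corollary}

\section{Horn Theories over Endless Frames}\label{sec:endless}

We proceed in three steps. We first replace an arbitrary Horn theory by conditions on walks, then list the possible sets of such conditions, and finally decide each case.

\subsection{Reduction to Paths}

Let $T$ be a Horn theory that has an endless frame. We let $S(T)$ be the set of strings $s$ such that $R_s\subseteq R$ in every endless $T$-frame, and $I(T)$ the set of strings $s$ such that $R_s$ is contained in the identity in every endless $T$-frame.

\begin{lemma}\label{lem:paths}
A formula $\varphi$ is satisfiable under $\psi$ on an endless $T$-frame iff it is satisfiable under $\psi$ on an endless frame satisfying the inclusions given by $S(T)$ and $I(T)$.
\end{lemma}

\begin{proof}
One direction is trivial. For the other, let $F$ be an endless frame satisfying the inclusions, and let $\pi\colon P\to F$ be its unraveling at a world satisfying $\varphi$. Note that a homomorphism from a path of $P$ into an endless frame extends to all of $P$, one edge at a time. In particular, $P$ maps into an endless $T$-frame, so $T(P)$ is a $T$-frame. It is endless because $P$ is.

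Suppose that $T(P)$ has an edge from the class of $u$ to the class of $u'$, and let $s$ be the shape of the path from $u$ to $u'$ in $P$. An $s$-walk from $x$ to $y$ in an endless $T$-frame extends to a homomorphism from $P$ that sends $u$ to $x$ and $u'$ to $y$. This homomorphism factors through $T(P)$, so $R(x,y)$. Hence, $s\in S(T)$, and therefore $F$ has an edge from $\pi(u)$ to $\pi(u')$. In the same way, if $T(P)$ identifies $u$ and $u'$, then $s\in I(T)$ and $\pi(u)=\pi(u')$. Thus, $\pi$ factors through $T(P)$, and Lemma~\ref{lem:unravel} applies.
\end{proof}

\begin{definition}[Closed Set]
A set $S$ of strings is \emph{closed} iff it contains $a$ and is closed under:
\begin{itemize}
\item \emph{substitution}: replacing an occurrence of $a$ by $s$, or of $\ba$ by $\bar s$, for any $s\in S$;
\item \emph{cancellation}: deleting a factor $a\ba$ or $\ba a$.
\end{itemize}
\end{definition}

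In an endless frame, a detour $a\ba$ or $\ba a$ can be inserted into any walk. Hence, the set of all $s$ with $R_s\subseteq R$ is closed, and so is $S(T)$. Likewise, $I(T)$ is closed under cancellation. Repeated cancellation turns any factor of value $n\geq 0$ into $a^n$, and any factor of value $-n$ into $\ba^n$.

\subsection{Classification of Closed Sets}

Three strings play a special role. We display them with the meaning of their path conditions:
\[
\begin{array}{ll}
\alpha:=aa\ba & \text{worlds with a common successor have the same predecessors;}\\
\beta:=\ba aa & \text{worlds with a common predecessor have the same successors;}\\
\delta:=a\ba a & \text{worlds with a common predecessor have the same predecessors.}
\end{array}
\]
Reversing the relation $R$ corresponds to reading strings from right to left. This preserves closed sets, exchanges $\alpha$ with $\beta$, and fixes $\delta$.

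\begin{theorem}\label{thm:class}
The closed sets are exactly the following:
\begin{enumerate}
\item $\{a^{n+1}\mid n\in M\}$ for a submonoid $M$ of $(\N,+)$, as well as $\{\varepsilon,a\}$ and $a^*$;
\item $\{a,\ba\}$ and $\{\varepsilon,a,\ba\}$;
\item $\{s\mid\nu(s)\equiv1\pmod d\}$ for $d\ge1$;
\item the six sets in the table below.
\end{enumerate}
\begin{center}
\begin{tabular}{|c|c|l|}
\hline
Set & Generators & Strings of value $1$ whose heights are\\
\hline
$S_\delta$ & $\delta$ & all in $\{0,1\}$\\
$S_\alpha$ & $\alpha$ & at least $1$ after the first step\\
$S_\beta$ & $\beta$ & at most $0$ before the last step\\
$S_{\alpha\delta}$ & $\alpha,\delta$ & all at least $0$\\
$S_{\beta\delta}$ & $\beta,\delta$ & all at most $1$\\
$S_{\alpha\beta}$ & $\alpha,\beta$ & arbitrary\\
\hline
\end{tabular}
\end{center}
Each closed set is generated by finitely many strings.
\end{theorem}

\begin{proof}
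The sets in (1)--(3) are easily seen to be closed. For those in (4), cancellation leaves the heights of the remaining steps unchanged, and substitution replaces a step between the heights $k$ and $k+1$ by a string obeying the same restriction shifted by $k$. Both preserve the restriction. Now let $S$ be closed.

\smallskip
\noindent\emph{Case 1: no string in $S$ contains $\ba$.} Substituting $a^{n+1}$ into $a^{n'+1}$ gives $a^{n+n'+1}$. So if $\varepsilon\notin S$, then $S$ comes from a submonoid. If $\varepsilon\in S$, then substitution also deletes letters, and $S$ is $\{\varepsilon,a\}$ or $a^*$.

\smallskip
\noindent\emph{Case 2: all strings in $S$ have value $1$.} A string of value $1$ cancels to $\alpha$ if it has the height $2$, to $\beta$ if it has the height $-1$, and to $\delta$ if it steps from height $1$ to height $0$. Also, $\alpha$ and $\beta$ together generate $\delta$: substituting $\beta$ for the second letter of $\alpha$ gives $a\ba aa\ba$, which cancels to $\delta$. Therefore, either $S=\{a\}$, or $S$ is contained in the set of the table determined by which of $\alpha,\beta,\delta$ belong to $S$. It remains to show that each set in the table is generated as claimed.

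For $S_\delta=(a\ba)^*a$ this is clear. A string in $S_\alpha$ other than $a$ begins with $a^k\ba$ for some $k\ge2$, so it arises from a shorter string in $S_\alpha$ by substituting $\alpha$. Substituting $\alpha$, $\delta$, or their converses inserts $a\ba$ on either side of any letter. Every string in $S_{\alpha\delta}$ arises from $a$ by such insertions, since it is $a$ or has a factor $a\ba$ whose deletion leaves a string in $S_{\alpha\delta}$. The sets $S_\beta$ and $S_{\beta\delta}$ are symmetric. Finally, $\alpha$, $\beta$, and $\delta$ together allow both $a\ba$ and $\ba a$ to be inserted anywhere in a non-empty string, which yields all of $S_{\alpha\beta}$.

\smallskip
\noindent\emph{Case 3: neither of the above.} We claim that $\ba^j\in S$ for some $j\ge0$. It suffices to find a string of value at most $0$. There is an $s\in S$ with $\nu(s)\ne1$, so assume $\nu(s)\ge2$. Starting from a string that contains $\ba$, repeatedly substitute $\bar s$ for an occurrence of $\ba$. Each substitution lowers the value and leaves an occurrence of $\ba$, which proves the claim.

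If all strings in $S$ have length at most $1$, then $S$ is listed in (2). Otherwise, we show that $\alpha,\beta\in S$. If $j\ge2$, then substituting $a^j$ into $\ba^j$ gives $a^j\ba^{j-1}$ and $\ba^{j-1}a^j$, which cancel to $\alpha$ and $\beta$. If $j=0$, then letters can be deleted, so $\ba\in S$. We may thus assume that $\ba\in S$, which lets us invert any letter. From a string of length $n\ge2$ we get $a^n$, then $a^{2n-1}$, then all strings of length $2n-1$, and by cancellation all strings of length $3$.

As in Case~2, we can now insert $a\ba$ and $\ba a$ anywhere in a non-empty string. Hence, for strings of non-zero value, membership in $S$ depends only on the value. The same is true for the value $0$: if $S$ contains such a string, then $\varepsilon\in S$, and each $s$ of value $0$ is obtained from $sa\in S$ by deleting the last letter. Given $n,n'\in\nu(S)$, substitution into a string of value $n$ containing both letters shows that $n\pm(n'-1)\in\nu(S)$. So $\nu(S)-1$ is a non-zero subgroup of $\Z$, and $S$ is listed in (3).

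\smallskip
Submonoids of $\N$ are finitely generated, $a^*$ is generated by $\varepsilon$ and $aa$, and the set in (3) is generated by $\alpha$, $\beta$, and $a^{d+1}$. The remaining sets are finite or appear in the table.
\end{proof}

The sets in (1)--(3) and $S_\delta$ are regular. The other five are not: each meets $a^*\ba^*$ in $\{a^{n+1}\ba^n\mid n\in\N\}$ or meets $\ba^*a^*$ in $\{\ba^na^{n+1}\mid n\in\N\}$.

\subsection{Deciding the Non-Regular Cases}

By symmetry, it suffices to treat $S_\alpha$, $S_{\alpha\delta}$, and $S_{\alpha\beta}$. An endless frame satisfies all path conditions in one of these sets iff it satisfies those for its generators.

\begin{lemma}\label{lem:elim}
Let $X$ be $\{\alpha\}$, $\{\alpha,\delta\}$, or $\{\alpha,\beta\}$. Whether $\varphi$ is satisfiable under $\psi$ on an endless frame satisfying the path conditions for $X$ is decidable in exponential time.
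\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of subformulae of $\varphi$, $\psi$, and $\dia\top$. A \emph{type} is a subset of $\Sigma$ that contains $\top$, $\psi$, and $\dia\top$ and respects $\neg$ and $\land$. A \emph{profile} is a pair $\sigma=(A,B)$ of subsets of $\Sigma$ containing $\top$. It describes a class of worlds with the same predecessors: $A$ collects the formulae true somewhere in the class, and $B$ those true at some predecessor. For a type $t$, we say that:
\begin{itemize}
\item $t$ \emph{fits} $(A,B)$ if $t\subseteq A$ and, for all $\pdia\xi\in\Sigma$, we have $\pdia\xi\in t$ iff $\xi\in B$;
\item $t$ \emph{precedes} $(A',B')$ if $t\subseteq B'$ and, for all $\dia\xi\in\Sigma$, $\xi\in A'$ implies $\dia\xi\in t$. When $X\ne\{\alpha\}$, we also require the converse implication.
\end{itemize}
Let $\Omega$ be a set of pairs $(\sigma,t)$ such that $t$ fits $\sigma$. Put $\Omega_\sigma:=\{t\mid(\sigma,t)\in\Omega\}$, and let $\Omega_{\sigma,\sigma'}$ be the set of types in $\Omega_\sigma$ that precede $\sigma'$. For $\sigma=(A,B)$ and $\sigma'=(A',B')$, write $\sigma\rhd\sigma'$ if
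\[
\textstyle\bigcup\Omega_\sigma=A,\qquad\bigcup\Omega_{\sigma'}=A',\qquad\bigcup\Omega_{\sigma,\sigma'}=B',
\]
and, when $X=\{\alpha,\beta\}$, also $B'=A$. We call $\Omega$ \emph{stable} if for every $(\sigma,t)\in\Omega$:
\begin{enumerate}
\item[(i)] there is a $\sigma_0$ with $\sigma_0\rhd\sigma$;
\item[(ii)] for each $\dia\xi\in t$, there is a $\sigma'=(A',B')$ with $\sigma\rhd\sigma'$, $t\in\Omega_{\sigma,\sigma'}$, and $\xi\in A'$.
\end{enumerate}
The three unions above are always contained in $A$, $A'$, and $B'$, respectively, so $\rhd$ is monotone in $\Omega$. Thus, there is a greatest stable set, and it is found in exponential time by deleting pairs that violate (i) or (ii). We show that $\varphi$ is satisfiable under $\psi$ iff some stable set contains a pair $(\sigma,t)$ with $\varphi\in t$.

\smallskip
\noindent\emph{From models to stable sets.} Call two worlds \emph{twins} if they have the same predecessors. Let $t(x)$ be the type of $x$. Let $\sigma(x)=(A(x),B(x))$, where $A(x)$ is the union of the types of the twins of $x$ and $B(x)$ is the union of the types of its predecessors. Then $t(x)$ fits $\sigma(x)$. Let $\Omega$ consist of all pairs $(\sigma(x),t(x))$. Twins have the same profile, so $\bigcup\Omega_{\sigma(x)}=A(x)$.

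Suppose that $R(x,y)$, and let $x'$ be any predecessor of $y$. By $\alpha$, it is a twin of $x$. Every twin of $y$ is a successor of $x'$. If $X\neq\{\alpha\}$, then $\delta$ holds, so conversely every successor of $x'$ is a twin of $y$. Hence, $t(x')\in\Omega_{\sigma(x),\sigma(y)}$, and the union of this set is $B(y)$. If $\beta$ holds, then every twin of $x$ is a predecessor of $y$, so $B(y)=A(x)$. We have shown that $R(x,y)$ implies $\sigma(x)\rhd\sigma(y)$ and $t(x)\in\Omega_{\sigma(x),\sigma(y)}$. Conditions (i) and (ii) follow.

\smallskip
\noindent\emph{From stable sets to models.} Let $\Omega$ be stable, with $(\sigma,t_0)\in\Omega$ and $\varphi\in t_0$. We build a tree of \emph{classes}, in which each class $c$ has a profile $\sigma_c=(A_c,B_c)$ and exactly one parent $c^-$, with $\sigma_{c^-}\rhd\sigma_c$. Start with a class of profile $\sigma$ and give it an infinite chain of ancestors by (i). If $X\ne\{\alpha,\beta\}$, add descendants so that each class $c$ has a child of profile $\sigma'$ whenever $\sigma_c\rhd\sigma'$. If $X=\{\alpha,\beta\}$, use (ii) to continue the chain downward so that each class has exactly one child, choosing the first new profile $\sigma'$ with $t_0\in\Omega_{\sigma,\sigma'}$. We abbreviate $\Omega_{\sigma_c}$ by $\Omega_c$ and $\Omega_{\sigma_c,\sigma_d}$ by $\Omega_{c,d}$.

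If $X=\{\alpha\}$, the worlds are the pairs $(c,t)$ with $t\in\Omega_c$, and $(c,t)$ has an edge to $(d,t')$ iff $d$ is a child of $c$ and $t\in\Omega_{c,d}$. Otherwise, the worlds are the triples $(c,d,t)$ with $d$ a child of $c$ and $t\in\Omega_{c,d}$, and $(c,d,t)$ has an edge to $(c',d',t')$ iff $d=c'$. In both cases, we say that the world lies \emph{in} $c$ and has type $t$, and an atom holds at it iff the atom belongs to $t$. Some world has type $t_0$.

The types of the worlds in $c$ have union $A_c$. This is immediate for $\{\alpha\}$, follows from (ii) for $\{\alpha,\delta\}$, and follows from $B_d=A_c$ for $\{\alpha,\beta\}$. The worlds in $c$ are twins. Their predecessors lie in $c^-$ and have exactly the types in $\Omega_{c^-,c}$, whose union is $B_c$. Thus, $\alpha$ holds, and by the definition of fitting, a type contains $\pdia\xi\in\Sigma$ iff the type of some predecessor contains $\xi$.

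The same holds for $\dia\xi$ and successors. For $X=\{\alpha\}$, use (ii) in one direction and the definition of preceding in the other. In the other two cases, the successors of $(c,d,t)$ are exactly the worlds in $d$, and $\dia\xi\in t$ iff $\xi\in A_d$. This description of the successors also gives $\delta$, and it gives $\beta$ when each class has only one child. The frame is endless since $\top\in B_c$ and $\dia\top\in t$. By induction, each world satisfies exactly those formulae of $\Sigma$ that belong to its type.
\end{proof}

\subsection{The Decidability Theorem}

\begin{theorem}\label{thm:endless}
Let $T$ be any Horn theory.
\begin{enumerate}
\item Validity and global consequence over the endless $T$-frames are in $\EXP$.
\item If $T$ is equality-free and has an endless frame, then the logic of its endless frames is axiomatized over $\Kt$ by $\dia\top$, $\pdia\top$, and finitely many path axioms. The logics arising in this way correspond one-to-one to the sets in Theorem~\ref{thm:class}.
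\end{enumerate}
\end{theorem}

\begin{proof}
(1) We may assume that $T$ has an endless frame. Let $S:=S(T)$ and $I:=I(T)$.

First suppose that $I=\{\varepsilon\}$. By Lemma~\ref{lem:paths}, we may work with the endless frames satisfying the path conditions for $S$. If $S$ is not regular, then Theorem~\ref{thm:class} and Lemma~\ref{lem:elim} apply. If $S$ is regular, we use the familiar translation into propositional dynamic logic with converse (cf.~\cite{DN05}), which is in $\EXP$~\cite{Var85}. Fix a regular program $e$ for $S$, and let $\xi^e$ result from $\xi$ by replacing $\dia$ with $\dd{e}$ and $\pdia$ with its converse. We claim that $\varphi$ is satisfiable under $\psi$ iff
\[
\varphi^e\land[(a\cup\ba)^*]\big(\psi^e\land\dd{a}\top\land\dd{\ba}\top\big)
\]
is satisfiable. In a frame satisfying $S$, the program $e$ denotes $R$. Conversely, in a connected model of the displayed formula, $e$ denotes an endless relation, which satisfies $S$ because $S$ is closed under substitution.

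Next suppose that $I$ contains a string of non-zero value. By cancellation and conversion, $a^n\in I$ for some $n\ge1$. Let $R(x,y)$ and $R(x,y')$ in an endless $T$-frame. Any directed walk of length $n-1$ from $y$ ends in $x$, so one of length $n$ leads from $y$ to $y'$, and $y=y'$. Hence, every endless $T$-frame is a disjoint union of cycles whose lengths divide $n$. Only finitely many finite frames matter, and we can try all valuations on them.

In the remaining case, all strings in $I$ have value $0$ and one of them is non-empty, so $I$ contains $\ba a$ or $a\ba$. By symmetry, assume $\ba a\in I$, which says that $R$ is functional. Then $s\in S$ implies $\ba s\in I$, and on serial frames the inclusion for $\ba s$ implies $R_s\subseteq R$. By Lemma~\ref{lem:paths}, only the inclusions for $I$ matter. If $a\ba\in I$, they say exactly that $R$ is a bijection. Otherwise, no string in $I$ has the height $1$, so each can be reduced to $\varepsilon$ by deleting factors $\ba a$, and the inclusions say exactly that $R$ is functional. Both cases are expressible in the description logic $\mathcal{ALCIF}$ with global axioms, which is in $\EXP$~\cite{DL94}.

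(2) Doubling every world preserves an equality-free Horn theory, so $I(T)=\{\varepsilon\}$. By Lemma~\ref{lem:paths} and Theorem~\ref{thm:class}, the logic is axiomatized by $\dia\top$, $\pdia\top$, and the path axioms for a finite set generating $S(T)$.

It remains to see that every closed set $S$ arises and is determined by its logic. Take a polytree in which every world has infinitely many successors and predecessors, and join $x$ to $y$ whenever an $s$-walk with $s\in S$ leads from $x$ to $y$. The resulting frame is endless, and it satisfies $S$ by substitution. In a polytree, the shape of a walk cancels to the shape of the path between its ends. Hence, the ends of a path of shape $s$ are joined only if $s\in S$. Every shape occurs, so this frame validates the path axiom for $s$ iff $s\in S$.
\end{proof}

\begin{remark}
By part (2), the calculi of~\cite{Lyo26} for path and seriality conditions cover the endless frames of every equality-free Horn theory of one relation.
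\end{remark}

\section{Limits of the Classification}\label{sec:limits}

We now show that Theorem~\ref{thm:endless} fails under one-sided seriality, and that without seriality the decidable cases cannot be recognized. Both proofs use clauses whose bodies are not paths. Such clauses can test for \emph{colors}, which we encode by zigzags hanging below a world.

\subsection{Colors and Grids}

Fix a finite set of colors, each with a parity $e(c)\in\{0,1\}$. A \emph{colored graph} is a directed graph in which each vertex has one color, every edge leads from an even vertex to an odd one, and every even vertex has a successor. A \emph{colored clause} is an equality-free Horn clause with a color for each variable, such that every atom leads from an even variable to an odd one, and the body is non-empty, connected, and contains all variables. Its variables range over vertices of their color.

Choose distinct even numbers $\kappa(c)\ge4$, let $h:=2+\max_c\kappa(c)$, and define
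\[
\mu_c:=a^{\kappa(c)}\,\ba\,a^{h+e(c)-\kappa(c)+1},\qquad\col_c:=\dd{\bar\mu_c}\top .
\]
The value of $\mu_c$ is $h+e(c)$. A world of an arbitrary frame \emph{has color $c$} if a $\mu_c$-walk ends in it, i.e.\ if it satisfies $\col_c$. The \emph{translation} of a colored clause is the ordinary Horn clause obtained by adding to its body, for each variable $x$ of color $c$, a $\mu_c$-walk through fresh variables that ends in $x$.

For a colored graph $G$, the frame $G^\flat$ is obtained by attaching to each vertex $g$ of color $c$ a fresh path of shape $\mu_c$ ending in $g$, called its \emph{marker}. Markers start at level $0$, so $g$ has level $h+e(c)$. The backward step of a marker leads from its \emph{peak} to its \emph{valley}, and the part from the valley to $g$ is its \emph{upper part}. The serial frame $G^\sharp$ is obtained from $G^\flat$ by adding a directed \emph{line} $r_0,r_1,r_2,\ldots$ and an edge to $r_{\ell+1}$ from each world of level $\ell$ that has no successor in $G^\flat$. These worlds are the peaks and the odd vertices. In both frames, every edge raises the level by one, where $r_\ell$ has level $\ell$.

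\begin{lemma}\label{lem:marker}
Let $G$ be a colored graph.
\begin{enumerate}
\item If a $\mu_c$-walk in $G^\flat$ or $G^\sharp$ ends in a world $x$ off the line, then $x$ is a vertex of $G$ of color $c$, and the walk is its marker.
\item If $G$ satisfies a colored clause, then $G^\flat$ satisfies its translation. If the head is not $\bot$, then so does $G^\sharp$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The world $x$ has level at most $h+1$, so the walk starts at a level $\ell\in\{0,1\}$. Read backward from $x$, it descends to level $\ell+\kappa(c)-1\le h-2$, rises by one step, and descends to level $\ell$. No edge leaves the line, so the first descent ends on the upper part of the marker of some vertex $g$, which is equal or adjacent to $x$. Let $c'$ be the color of $g$. If the rising step stays on the upper part, the second descent is stuck at the valley, whose level is $\kappa(c')-1\geq3$. So the step leads from the valley to the peak, and $\kappa(c')=\ell+\kappa(c)$. As both values of $\kappa$ are even, $\ell=0$ and $c'=c$. Then $x$ and $g$ have the same level, so $x=g$, and the walk is its marker.

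(2) For $G^\flat$, this follows from (1). Consider a match of the translated body in $G^\sharp$. By connectedness, the even variables of the colored clause lie on one level $\ell\ge h$ and the odd ones on level $\ell+1$. If $\ell>h$, then $r_{\ell+1}$ is the only world of level $\ell+1$ and is a successor of every world of level $\ell$, so the head holds. If $\ell=h$, note that no edge between the levels $h$ and $h+1$ has exactly one end on the line. Thus, either all these variables lie on the line and the head is the edge from $r_h$ to $r_{h+1}$, or none does and (1) gives a match in $G$.
\end{proof}

Now fix an even number $m\ge4$ and a non-empty finite set $Q$ of \emph{letters}. We use one even color $\rho$ and the \emph{grid colors} $(k,l,s)\in\Z_4\times\Z_m\times Q$, whose parity is that of $k+l$. We call $(k,l)$ the \emph{position} and $s$ the letter of such a color. Two positions are \emph{adjacent} if they differ by $(\pm1,0)$ or $(0,\pm1)$. We write $x\sim y$ for whichever of $R(x,y)$ and $R(y,x)$ leads from the even to the odd variable. A clause that leaves colors partly unspecified stands for all of its instances.

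\begin{itemize}
\item \emph{Square clauses.} If $x,x',y,y'$ have the positions $(k,l)$, $(k+1,l)$, $(k,l+1)$, $(k+1,l+1)$, respectively, then $x\sim x'\land x\sim y\land x'\sim y'\to y\sim y'$.
\item \emph{Root clauses.} If $r$ has color $\rho$, $x$ has an even grid color, and $y,y'$ have odd grid colors, then $R(r,y)\land R(x,y)\land R(x,y')\to R(r,y')$.
\end{itemize}

For $\sigma\colon\Z\to Q$, let $G_\sigma$ be the usual grid graph on $\Z^2$, oriented from even to odd vertices, where $(i,j)$ has the color $(i\bmod4,\ j\bmod m,\ \sigma(\lfloor j/m\rfloor))$, together with a vertex of color $\rho$ that has an edge to every odd vertex. An \emph{expanded grid} is a colored graph obtained from some $G_\sigma$ by adding edges between vertices whose positions are not adjacent. Every expanded grid satisfies the square and root clauses.

\begin{lemma}\label{lem:grid}
Let $\mathcal K$ be a class of frames that satisfy the translated square and root clauses. If $\mathcal K$ contains $G^\flat$ or $G^\sharp$ for some expanded grid $G$, then the logic of $\mathcal K$ is undecidable.
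\end{lemma}

\begin{proof}
Let $\D$ be a domino system and $q$ a fresh atom. Put $\gamma_{k,l}:=q\land\bigvee_{s\in Q}\col_{(k,l,s)}$, and let $s_{k,l}$ be $a$ if $k+l$ is even and $\ba$ otherwise. Define
\[
\chi:=\bigwedge_{k,l}\cell(\gamma_{k,l};\,s_{k,l},\gamma_{k+1,l};\,s_{k,l},\gamma_{k,l+1}),\qquad
\varphi:=\col_\rho\land\dia\gamma_{1,0}\land\bx(\chi\land\pbx\chi).
\]
If $\D$ tiles $\Z^2$, put the tiling on the vertices $(i,j)$ of $G$ and make $q$ true exactly there. By Lemma~\ref{lem:marker}(1), $\gamma_{k,l}$ holds exactly at the vertices of position $(k,l)$. The only right and upper neighbors of $(i,j)$ are then $(i+1,j)$ and $(i,j+1)$, so $\varphi$ holds at the vertex of color $\rho$.

Conversely, let $\varphi$ hold at a world $r$ of a model based on a frame in $\mathcal K$. Call $x$ \emph{good for $(k,l)$} if it satisfies $\gamma_{k,l}$ and either $k+l$ is odd and $R(r,x)$, or $k+l$ is even and $x$ has a successor $y$ of an odd grid color with $R(r,y)$. Good worlds satisfy $\chi$. Their right and upper neighbors are good for the respective positions, by definition in the odd case and by a root clause in the even case. Starting from a witness of $\dia\gamma_{1,0}$, choose an infinite row of right neighbors. Obtain each further row by choosing an upper neighbor for every world of the previous one. By the square clauses, consecutive worlds in each row are again right neighbors. By $\chi$, any choice of tiles at these worlds tiles a quadrant.
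\end{proof}

\begin{theorem}\label{thm:serial}
There is a finite equality-free Horn theory $T$ such that the logic of the serial $T$-frames is undecidable. By symmetry, the same holds for frames in which every world has a predecessor.
\end{theorem}

\begin{proof}
Let $T$ consist of the translated square and root clauses for $m=4$ and one letter. By Lemma~\ref{lem:marker}(2), $G_\sigma^\sharp$ is a serial $T$-frame, so Lemma~\ref{lem:grid} applies.
\end{proof}

\subsection{Undecidability of Decidability}

Let $Q=\{1,\ldots,n\}$ and let $f$ be a partial function from $Q\times Q$ to $Q$. A \emph{diagram} for $f$ is a total function $g\colon\Z\times\N\to Q$ with
\begin{equation}\label{eq:ca}
g(b,t+1)=f\big(g(b-1,t),\,g(b,t)\big)
\end{equation}
for all $b$ and $t$. Kari~\cite{Kar92} proved that it is undecidable whether a given $f$ has a diagram. (This is the nilpotency problem for cellular automata with a spreading state, which plays the role of the undefined value.) We make $f$ run along the columns of the grid.

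Let $m:=2n+4$. A \emph{column} is a sequence $x_0\sim x_1\sim\cdots$ whose members have the positions $(k,l),(k,l+1),\ldots$ for some $k$ and $l$. A \emph{block} is a column of $m$ members starting at a position $(k,0)$. For all $k\in\Z_4$ and $s,s'\in Q$, we take the following colored clauses:
\begin{enumerate}
\item[(A1)] If $x_0,\ldots,x_{m-1}$ is a block and $x_0$ has the letter $s$, then $x_0\sim x_{2s+1}$.
\item[(A2)] If $x_0,\ldots,x_m$ and $y_0,\ldots,y_{3m-1}$ are columns starting at position $(k,0)$ with $x_0\sim y_{2s+1}$ and $x_m\sim y_{m+2s'+1}$, then $x_m\sim y_{2m+2f(s,s')+1}$. If $f(s,s')$ is undefined, the head is $\bot$.
\end{enumerate}
An edge between the positions $(k,0)$ and $(k,2s+1)$ is a \emph{state edge}. These positions are not adjacent, since $3\le 2s+1\le m-3$. The theory $T_f$ consists of the translations of the square clauses, the root clauses, (A1), and (A2), together with finitely many clauses with head $\bot$ stating that:
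\begin{enumerate}
\item[(B1)] no world has two different colors;
\item[(B2)] no $\mu_c$-walk uses an edge both of whose ends have a color.
\end{enumerate}

\begin{lemma}\label{lem:immortal}
If $f$ has a diagram, then the logic of the $T_f$-frames is undecidable.
\end{lemma}

\begin{proof}
Let $g$ be a diagram and $\sigma(b):=g(b,0)$. Obtain the expanded grid $G$ from $G_\sigma$ by adding a state edge between $(i,mb)$ and $(i,\ m(b+t)+2g(b,t)+1)$ for all $i,b\in\Z$ and $t\in\N$. The columns of $G$ are the vertical segments of the grid. The edges with $t=0$ give (A1).

In a match of the body of (A2), we have $x_0=(i,m(b-1))$ and $x_m=(i,mb)$ for some $i$ and $b$. The first state edge shows that $y_0=(i,m(b-1+t))$ and $s=g(b-1,t)$ for some $t$. The second then shows that $s'=g(b,t)$. So $f(s,s')=g(b,t+1)$ is defined, and the head is the edge added for $(b,t+1)$.

By Lemma~\ref{lem:marker}, $G^\flat$ satisfies all translated clauses. It also satisfies (B1) and (B2), because only the vertices of $G$ have colors and each marker contains only one of them. Now apply Lemma~\ref{lem:grid}.
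\end{proof}

\begin{lemma}\label{lem:mortal}
If $f$ has no diagram, then the logic of the $T_f$-frames is decidable.
\end{lemma}

\begin{proof}
\emph{Columns are bounded.} By compactness, there is an $N$ such that for all initial values $g(0,0),\ldots,g(N,0)$, evaluating~\eqref{eq:ca} for $t<b\le N$ meets an undefined value. Let $L:=(2N+2)m$. A column with $L$ members in a $T_f$-frame would contain consecutive blocks numbered $0,\ldots,2N$. Let $g(b,0)$ be the letter of the first member of block $b$. By induction on $t$, using (A1) and (A2), whenever $g(b,t)$ is defined, the first member of block $b$ is joined to the member with index $2g(b,t)+1$ in block $b+t$. At the first undefined value, a clause (A2) with head $\bot$ is violated. So every column has fewer than $L$ members.

\smallskip
\noindent\emph{The closure is definable.} Let $P$ be a polytree such that $T_f(P)$ is a $T_f$-frame. Both ends of every added edge have colors. By (B2), no $\mu_c$-walk uses an added edge, so colors are the same in $P$ and $T_f(P)$. By (B1), each world has at most one color. We can therefore sort edges by the colors of their ends into \emph{vertical} edges (between positions $(k,l)$ and $(k,l+1)$), \emph{horizontal} edges (between $(k,l)$ and $(k+1,l)$), state edges, \emph{root} edges (leaving a world of color $\rho$), and all others. The square clauses add horizontal edges, (A1) and (A2) add state edges, and the root clauses add root edges. In particular, all vertical edges belong to $P$.

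For a world $x$ with a grid color, let $d(x)<L$ be the greatest number of members of a column ending in $x$. The \emph{rank} of a horizontal edge between the positions $(k,l)$ and $(k+1,l)$ is $d$ of its end at $(k,l)$. The rank of a state edge is $d$ of its end at $(k,2s+1)$. In any match of a square clause, (A1), or (A2), each edge in the body either belongs to $P$ or has a smaller rank than the head. Hence, all added edges other than root edges appear within $L$ rounds of applying these clauses to $P$. The set $E$ of edges present after $L$ rounds is first-order definable in $P$, by a formula that does not depend on $P$.

Root edges occur only as the atoms $R(r,y)$ and $R(r,y')$ of root clauses. Thus, the successors of a world $r$ of color $\rho$ form the least set that contains its successors in $P$ and is closed under passing from $y$ to $y'$ whenever $(x,y),(x,y')\in E$ for some $x$, with grid colors as in the root clauses. Altogether, one monadic second-order formula $\theta(x,y)$ defines the edges of $T_f(P)$ in every such polytree $P$.

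\smallskip
\noindent\emph{Decidability.} We claim that $\varphi$ is satisfiable on a $T_f$-frame iff there is a countable polytree with a valuation such that $\theta$ defines a $T_f$-frame on which $\varphi$ holds somewhere. One direction is trivial. For the other, take a countable model by the L\"owenheim--Skolem theorem and let $P$ be its unraveling at a world satisfying $\varphi$. Then $T_f(P)$ is a $T_f$-frame, it is defined by $\theta$, and it satisfies $\varphi$ by Lemma~\ref{lem:unravel}. The claim reduces our problem to satisfiability of a monadic second-order sentence over countable labeled trees, which is decidable by Rabin's theorem~\cite{Rab69}.
\end{proof}

\begin{theorem}\label{thm:meta}
No algorithm decides, given a finite equality-free Horn theory $T$ of one binary relation, whether the tense logic of the $T$-frames is decidable.
\end{theorem}

\begin{proof}
The theory $T_f$ is computable from $f$. By Lemmas~\ref{lem:immortal} and~\ref{lem:mortal}, its logic is decidable iff $f$ has no diagram.
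\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

We have shown that the decidability of Horn conditions on a single relation does not survive the addition of a backward modality. One Horn rule suffices for undecidability, so no passage from labeled to nested calculi can give a decision procedure for all path axioms. The obstacle is the presence of first or last worlds, which let a frame prevent walks from folding. When such worlds are excluded, all Horn theories become decidable, and the equality-free ones reduce to a short list of path languages.

Several questions remain. First, our proof of Theorem~\ref{thm:serial} uses clauses that are not path conditions, and we do not know whether all extensions of $\Kt$ with $\dia\top$ and path axioms are decidable. The arches of Section~\ref{sec:path} do not settle this, since seriality provides a straight path above each of their feet. Second, we do not know whether Theorem~\ref{thm:meta} already holds for finite sets of path conditions. Third, axiom~\eqref{eq:axiom} has $31$ modalities in its antecedent, and it would be interesting to find the shortest undecidable path axiom. Last, one could turn the procedure of Lemma~\ref{lem:elim} into terminating proof-search, using nested sequents whose nodes stand for classes of worlds.

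\end{document}
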